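\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Closing cusps by dilations:\\ locally symmetric spaces and the Borel regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newenvironment{pf}{\noindent{\it Proof:}\quad}{\hfill$QED$\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kuessner's theorem expressing the volume of a closed or rank one locally symmetric space as the Borel regulator of an element of $K_{2n-1}(\Qb)\otimes\Q$. Each cusp is cut off at a finite height and glued to itself by a dilation. The resulting compact space carries a flat bundle and a rational cycle whose volume is exactly that of the manifold. The cusped case is then proved in the same way as the closed case.
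\end{abstract}

\section{Introduction}

A flat complex vector bundle over a closed oriented $d$-manifold determines a homology class of the discrete group $GL(\C)$, and hence an element of $K_d(\C)\otimes\Q$. For $d=2n-1$ one can test such elements against the Borel class $b_d\in H^d_c(GL(N,\C);\R)$. In this way Goncharov \cite{gon} expressed volumes of odd-dimensional hyperbolic manifolds as regulators. Kuessner \cite{ku} extended the result to other symmetric spaces and other representations. The purpose of this note is a simpler proof of Kuessner's main theorem.

Throughout, $G$ is a connected semisimple Lie group with finite centre, $K$ is a maximal compact subgroup, and $\Gamma\subset G$ is a discrete subgroup acting freely on $G/K$.

\medskip\noindent
{\bf Theorem} (Kuessner). {\em Let $G/K$ be a symmetric space of noncompact type of dimension $d=2n-1$, and let $\rho:G\to GL(N,\C)$ be a representation with $\rho^*b_d\ne0$. Then there is a constant $c_\rho\neq0$ with the following property. Whenever $M=\Gamma\backslash G/K$ is compact, or has finite volume and $rk(G/K)=1$, some element $\gamma(M)\in K_d(\Qb)\otimes\Q$ satisfies}
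$$\langle b_d,\gamma(M)\rangle=c_\rho\vol(M).$$

Consequently, volumes that are linearly independent over $\Q$ give linearly independent elements of K-theory.

Section 2 treats closed manifolds and Section 3 treats cusped ones. The outside results we use are the van Est isomorphism, the Milnor--Moore theorem, the description of hyperbolic cusps, and the existence of neat subgroups. A supplement (Section 3.4), which uses more, recovers the variants in \cite[Theorems 2 and 4b]{ku} where $\Qb$ is replaced by a ring of definition. The paper \cite{ku} also tabulates representations for which $\rho^*b_d\neq0$ is asserted. That is a separate statement, neither used nor reproved here; see Remark \ref{table}.

The difficulty in the theorem is that a cusped manifold has only a relative fundamental class. For hyperbolic manifolds Goncharov overcame this in two ways: with relative group homology and the half-spinor representations, and with scissors congruences and mixed Tate motives. Kuessner adds cones to classifying spaces, straightens ideal simplices, and extends the volume and Borel cocycles to them. He then lifts the relative class by means of the Steinberg group and the plus construction, following Cisneros-Molina and Jones \cite{cj}. Kim, Kim and Kuessner \cite{kkk} carry this method over to $\Q$-rank one.

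We write down an absolute cycle instead. Let $M_0$ be the compact core of $M$, and let $S_i$ be the part of the $i$-th cusp between heights $1$ and $m$, for an integer $m\ge2$. Put $q=m^{d-1}$. Dilation by $m$ wraps the bottom of $S_i$ exactly $q$ times around its top. After this identification,
$$[M_0]+\frac q{q-1}\sum_i[S_i]$$
is a cycle. Its volume is $\vol(M)$, because $S_i$ contains the fraction $(q-1)/q$ of the volume of its cusp. This replaces all the steps just listed.

The closest earlier idea is Emery's \cite[Section 5]{em}. He uses dilations to show that the fundamental class of a cusp torus dies in the homology of the parabolic subgroup, a relative of the classical ``centre kills'' argument \cite[Lemma 5.4]{dup2}. He still computes volumes with relative classes and ideal simplices. The imbalance between the two sides of a horospherical slab is familiar from B\"or\"oczky's tilings \cite{bor}; compare also \cite{bw}. The contribution of this note is the explicit cycle, which yields the absolute class and its volume together. We do not know an earlier occurrence of it.

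The ideas of Section 2 are all known. The closed case follows \cite{gon,ku}, and viewing K-theory as homology modulo products is as in \cite{gon}. Lemma \ref{alg} is the rigidity of secondary classes \cite{cs} with its well-known consequence for regulators (see \cite{be}), and we include a proof. Arranged in this way, the proof of the Theorem needs neither Weil rigidity nor Borel's computation of the K-theory of number rings, both of which enter in \cite{ku}.

\section{The closed case}

Homology has rational coefficients, and the homology of a group always refers to the discrete topology. We write $X=G/K$, fix an orientation of $X$, and note that $d=2n-1\ge3$.

\subsection{Preparations}

{\bf Borel class.} Let $P=GL(N,\C)/U(N)$ be the convex cone of positive definite Hermitian matrices $h$, with the linear action $g\cdot h=(g^{-1})^*hg^{-1}$. Under the van Est isomorphism, $b_d$ corresponds to the closed invariant real form
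$$\beta=\kappa_n\Tr\big((h^{-1}\dd h)^{d}\big),$$
where $\kappa_n\ne0$ is a normalizing constant independent of $N$; see \cite[Example 5.37 and Section 9.7]{bu}. The van Est isomorphism is given by integration over an equivariant family of simplices \cite{dup}, and in $P$ we may take affine simplices. Thus $b_d$ is represented by the homogeneous cocycle
$$(g_0,\dots,g_d)\longmapsto\int_{[g_0\cdot1,\dots,g_d\cdot1]}\beta .$$
Since the trace is additive, this cocycle is additive under block sum of matrices. So $b_d$ defines a class on $GL(\C)$, and
\begin{equation}\label{add}
\oplus^*b_d=b_d\times1+1\times b_d .
\end{equation}

\noindent
{\bf The constant $c_\rho$.} Choose $h_0\in P$ fixed by the compact group $\rho(K)$, and define the equivariant map $F:X\to P$ by $F(gK)=\rho(g)\cdot h_0$. The form $F^*\beta$ is $G$-invariant and of top degree, hence
\begin{equation}\label{const}
F^*\beta=c_\rho\,dvol
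\end{equation}
for a real constant $c_\rho$. By naturality of the van Est isomorphism, $F^*\beta$ corresponds to $\rho^*b_d$. Thus $\rho^*b_d\ne0$ implies $c_\rho\ne0$.

\medskip\noindent
{\bf Evaluation on cycles.} Let $\Pi$ be a discrete group and $\widehat Y\to Y$ a principal $\Pi$-covering, not necessarily connected. A singular cycle $z$ in $Y$ then determines a class $[z]\in H_*(\Pi)$.

\begin{lem}\label{eval}
Let $r:\Pi\to GL(N,\C)$ be a homomorphism and $f:\widehat Y\to P$ a continuous $r$-equivariant map. Let $z=\sum_jc_j\sigma_j$ be a $d$-cycle in $Y$ whose simplices have lifts $\hat\sigma_j$ with $f\hat\sigma_j$ smooth. Then
$$\langle b_d,r_*[z]\rangle=\sum_jc_j\int_{f\hat\sigma_j}\beta .$$
\end{lem}

\begin{pf}
The singular simplices $\sigma$ of $\widehat Y$ with $f\sigma$ smooth span a complex $C_*$ of free $\Q\Pi$-modules. Choose an equivariant map of sets $\widehat Y\to\Pi$. Applying it to vertices sends $C_*$ to the homogeneous bar resolution, and $z$ to a representative of $[z]$. Compose this with
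$$(g_0,\dots,g_k)\mapsto[r(g_0)\cdot1,\dots,r(g_k)\cdot1].$$
The composite and $f_*$ are two equivariant, augmentation-preserving chain maps from a free complex to the acyclic complex of smooth chains in $P$. Hence they are equivariantly chain homotopic. Integration of $\beta$ is an invariant cocycle, so the claim follows.
\end{pf}

\subsection{From homology to algebraic K-theory}

The Hurewicz map embeds $K_d(A)\otimes\Q$ in $H_d(BGL(A)^+)=H_d(GL(A))$. For $A\subset\C$ this defines the pairing of $b_d$ with K-theory.

\begin{lem}\label{prim}
Let $A\subset\C$ be a subring and $z\in H_d(GL(A))$. Then there is $\gamma\in K_d(A)\otimes\Q$ with $\langle b_d,\gamma\rangle=\langle b_d,z\rangle$.
\end{lem}

\begin{pf}
Block sum makes $BGL(A)^+$ a connected, homotopy associative H-space. By Milnor and Moore \cite[Appendix]{mm}, the rational homology algebra of such a space is generated by the image of the Hurewicz map. Therefore
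$$z=\gamma+\sum_j\oplus_*(x_j\times y_j)$$
with $\gamma\in K_d(A)\otimes\Q$ and all $x_j,y_j$ of positive degree. By (\ref{add}), $b_d$ vanishes on each term of the sum.
\end{pf}

\subsection{From $\C$ to $\Qb$}

\begin{lem}\label{alg}
For each $z\in H_d(GL(N,\C))$ there is $z'\in H_d(GL(N,\Qb))$ with $\langle b_d,z'\rangle=\langle b_d,z\rangle$.
\end{lem}

\begin{pf}
The class $z$ is carried by a finite connected complex, which is homotopy equivalent to an open subset $W$ of a Euclidean space. Thus $z=r_*[w]$ for a smooth cycle $w$ in $W$ and a representation $r$ of the finitely generated group $\pi=\pi_1W$.

{\bf Step 1: deforming $r$.} The entries of the matrices in $r(\pi)$ generate a finitely generated ring $A$. Write its field of fractions as $\Q(x)(y)$, where $x=(x_1,\dots,x_k)$ is algebraically independent and $y$ has minimal polynomial $p(x,\cdot)$ over $\Q(x)$. For some nonzero $e\in\Q[x]$, the coefficients of $p$ lie in $\Q[x,1/e]$ and $A\subset\Q[x,1/e][y]$.

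Move $x\in\C^k$ along a short segment $x(t)$, $0\le t\le1$, to a point of $\Q(i)^k$. If the segment is short enough, $e$ does not vanish on it, and the simple root $y$ continues to a smoothly varying root $y(t)$ of $p(x(t),\cdot)$. Substituting $(x(t),y(t))$ for $(x,y)$ defines ring homomorphisms $A\to\C$. Applying them to $r$ gives a smooth path of representations $r_t$ with $r_0=r$ and $r_1(\pi)\subset GL(N,\Qb)$.

{\bf Step 2: the value is constant.} The $r_t$ define a vector bundle on $W\times[0,1]$ with a flat connection along each slice $W\times\{t\}$. Extend these to a connection $\nabla$ by a partition of unity. Choose a Hermitian metric, and let $\nabla'=\nabla+\theta$ be the adjoint connection. On a slice the metric is an $r_t$-equivariant map $h:\widetilde W\to P$, and $\theta=h^{-1}\dd h$. So Lemma \ref{eval} gives
$$\langle b_d,(r_t)_*[w]\rangle=\kappa_n\int_{w\times\{t\}}\Tr\theta^{2n-1}.$$
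The curvatures $\Omega,\Omega'$ of $\nabla,\nabla'$ vanish on the slices, hence are multiples of $\dd t$. Moreover
$$\nabla\theta=\Omega'-\Omega-\theta^2,\qquad\nabla'\theta=\Omega'-\Omega+\theta^2 .$$
Modulo $\dd t$ we therefore have $\nabla(\theta^{2n-3})\equiv-\theta^{2n-2}$ and $\nabla'(\theta^{2n-3})\equiv\theta^{2n-2}$. The Bianchi identities $\nabla\Omega=\nabla'\Omega'=0$ and the identity $\Tr\theta^{2n}=0$ now give
$$\dd\Tr\big((\Omega+\Omega')\theta^{2n-3}\big)=\Tr\big((\Omega'-\Omega)\theta^{2n-2}\big)=\frac1{2n-1}\,\dd\Tr\theta^{2n-1}.$$
Hence $\Tr\theta^{2n-1}-(2n-1)\Tr((\Omega+\Omega')\theta^{2n-3})$ is a closed form on $W\times[0,1]$. It restricts to $\Tr\theta^{2n-1}$ on each slice. By Stokes' theorem the integral above does not depend on $t$, and we take $z'=(r_1)_*[w]$.
\end{pf}

\subsection{Compact locally symmetric spaces}

\begin{thm}\label{closed}
If $M=\Gamma\backslash X$ is compact, there is $\gamma(M)\in K_d(\Qb)\otimes\Q$ with $\langle b_d,\gamma(M)\rangle=c_\rho\vol(M)$.
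\end{thm}

\begin{pf}
Apply Lemma \ref{eval} to the covering $X\to M$, the map $F$ and a smooth fundamental cycle. By (\ref{const}) we get $\langle b_d,\rho_*[M]\rangle=c_\rho\vol(M)$. Now apply Lemma \ref{alg}, and then Lemma \ref{prim} with $A=\Qb$.
\end{pf}

\begin{rem}\label{table}
The half-spinor representations of $Spin(d,1)$ have $c_\rho\ne0$ by \cite{gon}. The longer list in \cite[Theorem 3]{ku} needs correction. For example, it contains the vector representation of $Spin(7,1)$. For this representation, with $h_0=1$, the map $F$ is equivariant under all isometries of hyperbolic $7$-space. A reflection thus preserves $F^*\beta$ and reverses $dvol$, so $c_\rho=0$. This does not affect the Theorem, in which nonvanishing is a hypothesis.
\end{rem}

\section{The cusped case}

{\bf Outline.} The proof of Theorem \ref{closed} used only a principal covering, an equivariant map to $X$, and a rational cycle of volume $\vol(M)$. We now construct these when $M$ is noncompact of finite volume and $X$ has rank one.

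\subsection{Preparations}

The complex and quaternionic hyperbolic spaces and the Cayley plane have even dimension. So $X$ is real hyperbolic $d$-space, up to scale. The noncompact simple factor of $G$ is then a quotient of the connected, simply connected linear group $Spin(d,1)$. Pulling $\rho$ back to this group changes neither $F$ nor $c_\rho$, so we may assume $G=Spin(d,1)$.

The manifold $M$ is the union of a compact manifold $M_0$ and finitely many disjoint cusps $C_1,\dots,C_s$ attached along its boundary \cite[Chapter D]{bp}. Each $C_i$ is the quotient of a horoball by the stabilizer of its centre, which acts cocompactly by Euclidean isometries on the horospheres. In particular the deck group of $M$ is finitely generated, and so is its preimage in $G$.

Every finitely generated group of complex matrices has a subgroup of finite index which is {\em neat}: the eigenvalues of each element generate a torsion-free subgroup of $\C^\times$ \cite[Theorem 6.11]{ra}. It suffices to prove the Theorem for a finite cover of $M$, since we can divide by the degree. So we may assume that $\Gamma\subset G$ is neat.

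For each $i$ choose half-space coordinates $(x,t)\in\R^{d-1}\times(0,\infty)$ on $X$ in which $C_i=\Gamma_i\backslash\{t\ge1\}$, where $\Gamma_i\subset\Gamma$ is the stabilizer of $\infty$. Let $U_i\cong\R^{d-1}$ be the unipotent subgroup of $G$ acting by translations in $x$.

By Bieberbach's theorem and the finiteness of the centre of $G$, each $\lambda\in\Gamma_i$ has a power $\lambda^e\in U_i$ with $e\geq1$. The eigenvalues of $\lambda$ are therefore roots of unity, and by neatness they equal $1$. Hence $\lambda=\exp(\frac1e\log\lambda^e)\in U_i$. Thus $\Gamma_i$ is a lattice in $U_i$, and
$$C_i=T_i\times[1,\infty),\qquad T_i=\R^{d-1}/\Gamma_i .$$

Fix an integer $m\ge2$ and put $q=m^{d-1}$. Let $a_i\in G$ be the element of the one-parameter group of dilations which acts by $(x,t)\mapsto(mx,mt)$. Then
\begin{equation}\label{bs}
a_i\lambda a_i^{-1}=\lambda^m\qquad(\lambda\in\Gamma_i).
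\end{equation}
Put $S_i=T_i\times[1,m]$. The volume element is a constant multiple of $t^{-d}\,\dd x\,\dd t$, so
\begin{equation}\label{slab}
\vol(S_i)=\Big(1-\frac1q\Big)\vol(C_i).
\end{equation}

\subsection{Construction of the cycle}

{\bf The space.} Let $M_1=M_0\cup S_1\cup\dots\cup S_s$. By (\ref{bs}), $a_i$ induces a map
$$\phi_i:T_i\times\{1\}\to T_i\times\{m\},\qquad(x,1)\mapsto(mx,m).$$
It goes from a torus in the interior of $M_1$ to a boundary torus. Orient each $T_i\times\{t\}$ as the boundary of the part of $M$ below it. Then $\phi_i$ is an orientation-preserving covering of degree $q$. Let $Y$ be the quotient of $M_1$ obtained by identifying each $u\in T_i\times\{1\}$ with $\phi_i(u)$, for all $i$.

\medskip\noindent
{\bf The covering.} Let $\Pi\subset G$ be the group generated by $\Gamma$ and $a_1,\dots,a_s$, with the discrete topology. The space
$$\widehat M=(\Pi\times X)\big/\big((g\lambda,p)\sim(g,\lambda p)\text{ for }\lambda\in\Gamma\big)$$
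is a principal $\Pi$-covering of $M$. The map $D:\widehat M\to X$, $D[g,p]=gp$, is $\Pi$-equivariant and is an orientation-preserving local isometry.

For $p$ on the $i$-th horosphere $\{t=1\}$ define
$$\hat\phi_i[g,p]=[ga_i^{-1},a_ip].$$
This is well defined, since for $\lambda\in\Gamma_i$ equation (\ref{bs}) gives
$$[g\lambda^{-1}a_i^{-1},a_i\lambda p]=[ga_i^{-1}\lambda^{-m},\lambda^ma_ip]=[ga_i^{-1},a_ip].$$
The map $\hat\phi_i$ is a $\Pi$-equivariant lift of $\phi_i$, and $D\hat\phi_i=D$.

Let $\widehat Y$ be the part of $\widehat M$ over $M_1$, glued by the maps $\hat\phi_i$. A small neighbourhood in $Y$ of a glued point consists of one half-ball and $q$ balls joined along a disc. A trivialization over the disc extends over each of these pieces. Hence $\widehat Y\to Y$ is a principal $\Pi$-covering. Since $D\hat\phi_i=D$, the map $D$ descends to a continuous $\Pi$-equivariant map $D:\widehat Y\to X$.

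\medskip\noindent
{\bf The cycle.} Let $\tau_i$ be a smooth fundamental cycle of $T_i\times\{m\}$. Replacing each simplex by the sum of its $q$ lifts under $\phi_i$ gives a fundamental cycle $\tau_i'$ of $T_i\times\{1\}$. Choose smooth relative fundamental cycles $\mu_0$ of $M_0$ and $\mu_i$ of $S_i$. After adding chains supported in the boundary, we may assume
$$\partial\mu_0=\sum_{i=1}^s\tau_i',\qquad\partial\mu_i=\tau_i-\tau_i'.$$
Let $z$ be the image in $Y$ of the chain
$$\mu_0+\frac q{q-1}\sum_{i=1}^s\mu_i .$$

\subsection{Evaluation of the Borel class}

\begin{pro}\label{main}
The chain $z$ is a cycle, and its class $[z]\in H_d(\Pi)$ satisfies $\langle b_d,\rho_*[z]\rangle=c_\rho\vol(M)$.
\end{pro}

\begin{pf}
In $Y$ we have $\tau_i'=q\tau_i$, and so
$$\partial z=\sum_i\Big(q+\frac q{q-1}(1-q)\Big)\tau_i=0 .$$
Apply Lemma \ref{eval} with $f=F\circ D$. The simplices of $z$ come from smooth simplices in $M$, and on $\widehat M$ we have $(F\circ D)^*\beta=c_\rho\,dvol$ by (\ref{const}). With (\ref{slab}) we obtain
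\begin{align*}
\langle b_d,\rho_*[z]\rangle&=c_\rho\Big(\vol(M_0)+\frac q{q-1}\sum_i\vol(S_i)\Big)\\
&=c_\rho\Big(\vol(M_0)+\sum_i\vol(C_i)\Big)=c_\rho\vol(M).
\end{align*}
\end{pf}

\begin{thm}\label{cusped}
If $X$ has rank one and $M=\Gamma\backslash X$ is noncompact of finite volume, there is $\gamma(M)\in K_d(\Qb)\otimes\Q$ with $\langle b_d,\gamma(M)\rangle=c_\rho\vol(M)$.
\end{thm}

\begin{pf}
Apply Lemma \ref{alg} to the class $\rho_*[z]$ of Proposition \ref{main}, and then Lemma \ref{prim} with $A=\Qb$.
\end{pf}

Theorems \ref{closed} and \ref{cusped} together prove the Theorem of the introduction.

\begin{rem}
The cycle $z$ is a lift of the relative fundamental class. Let $B_i=U_i\rtimes\langle a_i\rangle$. Since $a_i$ acts on $H_j(U_i)=\Lambda^j_\Q U_i$ as multiplication by $m^j$, the Wang sequence gives $H_j(B_i)=0$ for $j\ge2$; compare \cite[Section 5]{em}. So $H_d(G)\to H_d(G,\{B_i\})$ is an isomorphism. Over the image of $S_i$ in $Y$ the structure group reduces to a subgroup of $B_i$, and modulo these images $z$ equals $\mu_0$. Hence the class of $z$ in $H_d(G)$ is the unique preimage of the class of $(M_0,\partial M_0)$. For given $\Gamma$ and $m$ it does not depend on the heights of the horospheres, the origins of the coordinates, or the chains chosen.
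\end{rem}

\subsection{Supplement: rings of definition}

The following statement contains the existence assertions of \cite[Theorems 2 and 4b]{ku}, with no condition on the ring. It is not needed above. For cusped manifolds we use two further results.
\begin{itemize}
\item[(a)] A noncocompact lattice in $SO(d,1)^0$, $d\ge3$, is conjugate to a group of matrices with algebraic entries \cite[Theorem 0.11]{gr}.
\item[(b)] If $\mathcal O$ is an order in a finite-dimensional semisimple $\Q$-algebra $R$, then $K_j(\mathcal O)\otimes\Q\to K_j(R)\otimes\Q$ is an isomorphism for $j\ge2$ (Borel; see \cite[Theorem IV.1.17]{we}).
\end{itemize}

\begin{thm}
Let $M=\Gamma\backslash X$ be as in Theorem \ref{closed} or Theorem \ref{cusped}. In the second case assume, as in \cite{ku}, that $G$ has no compact factors. If $A\subset\C$ is a subring with $\rho(\Gamma)\subset GL(N,A)$, then there is $\gamma\in K_d(A)\otimes\Q$ with $\langle b_d,\gamma\rangle=c_\rho\vol(M)$.
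\end{thm}

\begin{pf}
For compact $M$, omit Lemma \ref{alg} from the proof of Theorem \ref{closed} and apply Lemma \ref{prim} to $A$. Now let $M$ be cusped. The reductions of Section 3.1 preserve the hypothesis.

Take $m=4$, and choose the $i$-th coordinates so that $0$ is a $\Gamma$-translate of $\infty$. Let $\Gamma_i^-\subset\Gamma$ be the stabilizer of $0$, and put $\Gamma_i^+=\Gamma_i$. Write $a_i=\exp((\log4)H_i)$ with $H_i$ in the Lie algebra $\mathfrak g$ of $G$. The sets $\log\Gamma_i^\pm$ span the $\pm1$-eigenspaces of $\operatorname{ad}H_i$, and these eigenspaces generate $\mathfrak g$.

By (a), the elements of $\operatorname{Ad}\Gamma$ have algebraic eigenvalues. So do those of $\rho(\Gamma)$, because every weight has a multiple in the root lattice. As $\Gamma$ is finitely generated, the traces of $\rho(\Gamma)$ generate a number field $k$, and $k\subset\Q\cdot A$.

Let $R\subset M_N(\C)$ be the $k$-span of $\rho(\Gamma)$. It contains $\log\rho(\Gamma_i^\pm)$. Its complex span is therefore the algebra generated by $D_e\rho(\mathfrak g)$, which is semisimple. The form $\Tr(uv)$ is nondegenerate on this algebra and takes values in $k$ on $R$. Hence a complex basis chosen from $\rho(\Gamma)$ is a $k$-basis of $R$. So $R\otimes_k\C$ embeds in $M_N(\C)$, and $R$ is a finite-dimensional semisimple $\Q$-algebra.

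Let $\mathfrak l\subset R$ be the Lie algebra over $k$ generated by $\log\rho(\Gamma_i^\pm)$. Then $\mathfrak l\otimes_k\C=D_e\rho(\mathfrak g\otimes\C)$ has trivial centre. Thus $Z=D_e\rho(H_i)$ is the only solution in $\mathfrak l\otimes_k\C$ of the linear equations
$$[Z,u]=\pm u\qquad(u\in\log\rho(\Gamma_i^\pm)).$$
These equations are defined over $k$, so $Z\in\mathfrak l$. Since $2H_i$ is the neutral element of an $\mathfrak{sl}_2$-triple, $Z$ is diagonalizable with eigenvalues in $\frac12\Z$. Therefore $\rho(a_i)^{\pm1}=4^{\pm Z}\in\Q[Z]\subset R$, which shows $\rho(\Pi)\subset GL(1,R)$.

The proof of Lemma \ref{prim} applies unchanged to $R$, because the inclusion $GL(R)\subset GL(M_N(\C))=GL(\C)$ respects block sums. With Proposition \ref{main} it gives an element of $K_d(R)\otimes\Q$ on which $b_d$ takes the value $c_\rho\vol(M)$.

Finally, $R\subset\Q\cdot M_N(A)$. So for any order $\mathcal O_0\subset R$ and a suitable integer $e\geq1$, the order $\mathcal O=\Z+e\mathcal O_0$ lies in $M_N(A)$. By (b) our element comes from $K_d(\mathcal O)\otimes\Q$. Its image in $K_d(M_N(A))\otimes\Q=K_d(A)\otimes\Q$ is the required $\gamma$.
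\end{pf}

\end{document}
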